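\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\K{\mathbb{K}}
\def\FR{\mathcal{R}}
\def\cI{\mathcal{I}}
\def\cS{\mathcal{S}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\mm{\mathfrak{m}}

\title{One block elimination proves Rosenbrock's Theorem over Pr\"{u}fer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Noferini has shown that an integral domain is a Pr\"{u}fer domain exactly when an ideal-theoretic form of Rosenbrock's Theorem holds for all minimal system matrices over it. He deduces the harder implication from Rosenbrock's Theorem over elementary divisor domains. We give a short proof of the full characterization that assumes no version of Rosenbrock's Theorem. Let $P$ be a minimal system matrix with leading $p\times p$ block $-A$ and Schur complement $G$. A few block row and column operations show that, over every integral domain, $A^{-1}\oplus P$ is unimodularly equivalent to $I_{2p}\oplus G$. Over a Pr\"{u}fer domain this gives two lists of valuations that agree up to order. Their negative terms yield the statements on denominators, and their positive terms yield those on numerators. The same equivalence shows that the Smith ideals of a minimal realization are determined by $G$ over every integral domain, which answers a question of Noferini.
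\end{abstract}

\section{Introduction}

Rosenbrock's Theorem explains how the poles and zeros of a transfer function $G=D+CA^{-1}B$ are encoded in a minimal system matrix $P=\left[\begin{smallmatrix}-A&B\\ C&D\end{smallmatrix}\right]$. Apart from trivial factors, the denominators in the Smith-McMillan form of $G$ are the invariant factors of $A$, and the numerators are those of $P$. The result is due to Rosenbrock \cite[Chapter 3, Theorem 4.1]{Rosenbrock} for real and complex polynomials, to Coppel \cite{Coppel} for principal ideal domains, and to Dopico, Noferini and Zaballa \cite[Theorem 3.5]{DNZ} for elementary divisor domains. Recently, Noferini \cite{Noferini} replaced invariant factors by quotients of determinantal ideals, which exist over any integral domain. His main theorem \cite[Theorem 4.1]{Noferini} says that the resulting statement is valid precisely over Pr\"{u}fer domains.

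The proof in \cite{Noferini} localizes and then appeals to \cite[Theorem 3.5]{DNZ}, where most of the work lies. The latter result is obtained by completing $\begin{bmatrix}-A&B\end{bmatrix}$ to a unimodular matrix, building a coprime matrix fraction from a Smith-McMillan form, proving that coprime fractions are essentially unique, and transferring invariant factors between $A$ and a block of the inverse of the completion \cite[Propositions 2.1 and 3.1, Theorems 3.2 and 3.3]{DNZ}. Coppel's earlier proof depends instead on a theory of determinantal denominators over a principal ideal domain.

Our aim is to replace these steps by one computation. It is the matrix analogue of the fact that $\mathrm{diag}(1/\psi,\epsilon)$ and $\mathrm{diag}(1,\epsilon/\psi)$ are unimodularly equivalent when $\epsilon$ and $\psi$ generate the unit ideal. The results are the following.
\begin{itemize}
\item Theorem \ref{thm:equivalence} shows, by explicit block operations and over any integral domain, that $A^{-1}\oplus P$ is unimodularly equivalent to $I_{2p}\oplus G$, where $p$ is the size of $A$.
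\item Theorem \ref{thm:rosenbrock} is Noferini's characterization. We read its five equalities off Theorem \ref{thm:equivalence} by sorting a list of valuations. No completion, coprime fraction or determinantal denominator is needed, and no result of \cite{Coppel,DNZ,Noferini} is assumed.
\item Theorem \ref{thm:uniqueness}, a by-product, removes the hypothesis that the domain be Hermite from \cite[Theorem 4.9]{Noferini}. This settles the question raised in \cite[Remark 4.10]{Noferini}.
\end{itemize}

Several ingredients are borrowed. The definitions, the idea of working at one maximal ideal at a time, and the test matrix for the converse come from \cite{Noferini}; we only allow that matrix to have arbitrary size. The use of a B\'{e}zout identity to cancel $A^{-1}$ is classical, see \cite{Coppel} and \cite[Proposition 3.1]{DNZ}, and so is diagonalization over a valuation domain \cite[Section 10]{Kaplansky}. Comparing matrices after adding identity blocks is familiar in operator theory as equivalence after extension \cite{GKL,tHR}. We are not aware of an earlier appearance of Theorem \ref{thm:equivalence}.

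Section \ref{sec:prel} collects standard facts on Pr\"{u}fer domains, Section \ref{sec:smith} computes the valuations of Smith ideals, and Section \ref{sec:rosenbrock} proves the three theorems.

\section{Preliminaries}\label{sec:prel}

Throughout, $\FR$ is an integral domain with field of fractions $\K$. A \emph{fractional ideal} is an $\FR$-submodule $I\subseteq\K$ such that $dI\subseteq\FR$ for some nonzero $d\in\FR$. For fractional ideals $I$ and $J\neq\langle0\rangle$ we write $I:J=\{x\in\K\mid xJ\subseteq I\}$ and $J^{-1}=\FR:J$, and we call $J$ \emph{invertible} if $JJ^{-1}=\FR$.

\begin{definition}
$\FR$ is a \emph{Pr\"{u}fer domain} if every nonzero finitely generated ideal (equivalently, fractional ideal) is invertible.
\end{definition}

The rest of this section is textbook material \cite{Gilmer}, whose short proofs we include. Let $\FR$ be a Pr\"{u}fer domain and $\mm$ a maximal ideal. For nonzero $a,b\in\FR$, write $1=ax+by$ with $x,y\in\langle a,b\rangle^{-1}$. One of $ax,by\in\FR$ lies outside $\mm$, say $ax$, and then $b/a=(bx)/(ax)$ belongs to the localization $\FR_\mm$. Thus $\FR_\mm$ is a valuation domain: $\FR_\mm=\{x\in\K\mid v(x)\geq0\}$ for a valuation $v=v_\mm$ with values in a totally ordered additive group, where $v(0)=\infty$. For a finitely generated fractional ideal $I$ we put $v(I)=\min\{v(x)\mid x\in I\}$. The minimum is attained at a generator.

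\begin{lemma}\label{lem:values}
Let $I,J$ be finitely generated fractional ideals of a Pr\"{u}fer domain.
\begin{enumerate}
\item $v(I+J)=\min\{v(I),v(J)\}$ and $v(IJ)=v(I)+v(J)$.
\item If $J\neq\langle0\rangle$, then $I:J$ is finitely generated and $v(I:J)=v(I)-v(J)$.
\item If $v_\mm(I)=v_\mm(J)$ for all maximal ideals $\mm$, then $I=J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is seen on generators. For item 2, write $1=\sum_i a_ix_i$ with $a_i\in J$ and $x_i\in J^{-1}$. The $x_i$ generate $J^{-1}$, since each $y\in J^{-1}$ equals $\sum_i(a_iy)x_i$. As $JJ^{-1}=\FR$, we have $v(J^{-1})=-v(J)$ and $I:J=IJ^{-1}$, so item 1 applies. For item 3, let $x\in I$. For each $\mm$, some $y\in J$ has $v_\mm(y)\leq v_\mm(x)$, so that $x\in y\FR_\mm$. Hence the ideal $\{s\in\FR\mid sx\in J\}$ lies in no maximal ideal, and $x\in J$. The other inclusion is symmetric.
\end{proof}

\section{Smith ideals and their valuations}\label{sec:smith}

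For $M\in\K^{m\times n}$ and $1\leq k\leq\min\{m,n\}$, let $\cI_k(M)$ be the $\FR$-module generated by the $k\times k$ minors of $M$. We set $\cI_k(M)=\FR$ for $k\leq0$ and $\cI_k(M)=\langle0\rangle$ for $k>\min\{m,n\}$. If $M$ has entries in $\FR$, Laplace expansion gives $\cI_k(M)\subseteq\cI_{k-1}(M)$.

Two matrices $M,M'$ over $\K$ are \emph{equivalent over} a subring of $\K$ if $M'=UMV$, where $U,V$ and their inverses have entries in that subring. By the Cauchy-Binet formula, the $k\times k$ minors of $M$ and of $M'$ then generate the same module over that subring. \emph{Unimodular equivalence} means equivalence over $\FR$.

\begin{definition}[{\cite[Definitions 3.2, 3.9 and 3.11]{Noferini}}]
Let $M\in\K^{m\times n}$ and $1\leq k\leq\min\{m,n\}$. The $k$-th \emph{Smith ideal}, \emph{denominator ideal} and \emph{numerator ideal} of $M$ are
\[
\cS_k(M)=\cI_k(M):\cI_{k-1}(M),\qquad
\cD_k(M)=\cS_k(M)^{-1}\cap\FR,\qquad
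\cN_k(M)=\cS_k(M)\,\cD_k(M).
\]
By convention, $\cS_k(M)=\langle0\rangle$ if $\cI_{k-1}(M)=\langle0\rangle$, and $\cD_k(M)=\FR$ if $\cS_k(M)=\langle0\rangle$.
\end{definition}

(In \cite{Noferini} denominators are cleared first. The result is the same, because $\cI_k(dM)=d^k\cI_k(M)$.) In all cases $\cD_k(M)=\FR:(\cS_k(M)+\FR)$. Over a Pr\"{u}fer domain, Lemma \ref{lem:values} therefore shows that the three ideals are finitely generated and that
\begin{equation}\label{eq:parts}
v(\cD_k(M))=-\min\{v(\cS_k(M)),0\},\qquad
v(\cN_k(M))=\max\{v(\cS_k(M)),0\}.
\end{equation}

\begin{lemma}\label{lem:diagonal}
Let $\FR$ be a Pr\"{u}fer domain, $\mm$ a maximal ideal, $M\in\K^{m\times n}$ and $q=\min\{m,n\}$. Then $M$ is equivalent over $\FR_\mm$ to an $m\times n$ diagonal matrix. If the diagonal entries of any such matrix have valuations $\delta_1\leq\dots\leq\delta_q$, listed in nondecreasing order, then $v(\cS_k(M))=\delta_k$ for all $k$.
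\end{lemma}
\begin{proof}
If $M\neq0$, move an entry of least valuation to position $(1,1)$. Every other entry is an $\FR_\mm$-multiple of it, so we can clear the rest of the first row and column, and continue by induction. Equivalence over $\FR_\mm$ preserves $v(\cI_k(M))$, which hence equals $\delta_1+\dots+\delta_k$. If $\cI_{k-1}(M)\neq\langle0\rangle$, the claim follows from Lemma \ref{lem:values}. Otherwise $v(\cS_k(M))=\infty=\delta_k$.
\end{proof}

\section{Rosenbrock's Theorem for Smith ideals}\label{sec:rosenbrock}

We consider system matrices and their Schur complements
\begin{equation}\label{eq:system}
P=\begin{bmatrix}-A&B\\ C&D\end{bmatrix}\in\FR^{(p+m)\times(p+n)},\qquad
G=D+CA^{-1}B\in\K^{m\times n},
\end{equation}
where $A\in\FR^{p\times p}$ and $\det(A)\neq0$. We write $q=\min\{m,n\}$, and we call $P$ \emph{minimal} if
\[
\cI_p\left(\begin{bmatrix}-A&B\end{bmatrix}\right)
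=\cI_p\left(\begin{bmatrix}-A\\ C\end{bmatrix}\right)=\FR .
\]
In that case there are matrices $X,Y,W,Z$ over $\FR$ with
\begin{equation}\label{eq:bezout}
AX+BY=I_p=WA+ZC.
\end{equation}
This is well known; see, e.g., \cite[Proposition 4.2]{Noferini}. Indeed, if a $0$-$1$ matrix $E$ selects a $p\times p$ submatrix $T=\begin{bmatrix}-A&B\end{bmatrix}E$, then $\begin{bmatrix}-A&B\end{bmatrix}E\,\mathrm{adj}(T)=\det(T)I_p$. Some $\FR$-linear combination of these determinants is $1$, which gives $X$ and $Y$. Transposition gives $W$ and $Z$.

\subsection{An equivalence over every integral domain}

\begin{theorem}\label{thm:equivalence}
Let $\FR$ be an integral domain and let $P$ in \eqref{eq:system} be minimal. Then $A^{-1}\oplus P$ is unimodularly equivalent to $I_{2p}\oplus G$.
\end{theorem}
\begin{proof}
Multiplying out, we find
\[
\begin{bmatrix}I_p&0&0\\ -A&I_p&0\\ C&0&I_m\end{bmatrix}
\begin{bmatrix}A^{-1}&0&0\\ 0&-A&B\\ 0&C&D\end{bmatrix}
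\begin{bmatrix}I_p&-A&B\\ 0&I_p&0\\ 0&0&I_n\end{bmatrix}
=
\begin{bmatrix}A^{-1}&-I_p&A^{-1}B\\ -I_p&0&0\\ CA^{-1}&0&G\end{bmatrix}.
\]
In the last matrix, subtract (block column 3)$\,\cdot\,Y$ from block column 1, and then $Z\,\cdot\,$(block row 3) from block row 1. Since $A^{-1}(I_p-BY)=X$ and $(I_p-ZC)A^{-1}=W$ by \eqref{eq:bezout}, the result is
\[
\begin{bmatrix}X-Z(CX-DY)&-I_p&WB-ZD\\ -I_p&0&0\\ CX-DY&0&G\end{bmatrix}.
\]
Now every block other than $G$ has entries in $\FR$. Hence, by operations over $\FR$, block row 2 clears the blocks $(1,1)$ and $(3,1)$, and block column 2 clears the block $(1,3)$. Exchanging the first two block rows and changing their signs leaves $I_{2p}\oplus G$.
\end{proof}

\subsection{The characterization of Pr\"{u}fer domains}

\begin{theorem}[Noferini {\cite[Theorem 4.1]{Noferini}}]\label{thm:rosenbrock}
For an integral domain $\FR$, the following two conditions are equivalent.
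\begin{enumerate}
\item $\FR$ is a Pr\"{u}fer domain.
\item Every minimal system matrix \eqref{eq:system} over $\FR$, of any block sizes, satisfies
\begin{itemize}
\item[(i)] $\cS_{p+1-k}(A)=\cD_k(G)$ for $1\leq k\leq\min\{p,q\}$;
\item[(ii)] $\cS_k(A)=\FR$ for $1\leq k\leq p-q$;
\item[(iii)] $\cD_k(G)=\FR$ for $p<k\leq q$;
\item[(iv)] $\cS_k(P)=\FR$ for $1\leq k\leq p$;
\item[(v)] $\cS_{p+k}(P)=\cN_k(G)$ for $1\leq k\leq q$.
\end{itemize}
\end{enumerate}
\end{theorem}
\begin{proof}
We treat the two implications in turn.
\begin{itemize}
\item[$1\Rightarrow2$]
By item 3 of Lemma \ref{lem:values}, it is enough to compare valuations at a fixed maximal ideal $\mm$. Put
\[
a_k=v(\cS_k(A)),\qquad z_k=v(\cS_k(P)),\qquad g_k=v(\cS_k(G)).
\]
By Lemma \ref{lem:diagonal}, these three sequences are nondecreasing, and they list the valuations of the diagonal entries in diagonal forms of $A$, $P$ and $G$ over $\FR_\mm$. In particular $0\leq a_k<\infty$ and $z_k\geq0$.

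Inverting the diagonal form of $A$ and taking direct sums, we obtain diagonal forms of $A^{-1}\oplus P$ and of $I_{2p}\oplus G$. By Theorem \ref{thm:equivalence}, these are diagonal forms of one and the same matrix. So, by Lemma \ref{lem:diagonal}, the lists
\[
(-a_p,\dots,-a_1,\ z_1,\dots,z_{p+q})
\qquad\text{and}\qquad
(0^{2p},\ g_1,\dots,g_q)
\]
agree up to order, where $0^s$ stands for $s$ zeros.

Apply $t\mapsto-\min\{t,0\}$ to both lists and sort them in nonincreasing order. In view of \eqref{eq:parts}, we get
\[
(a_p,\dots,a_1,\ 0^{p+q})=\bigl(v(\cD_1(G)),\dots,v(\cD_q(G)),\ 0^{2p}\bigr).
\]
The positions $k\leq\min\{p,q\}$ give (i), the positions $q<k\leq p$ give (ii), and the positions $p<k\leq q$ give (iii). Applying instead $t\mapsto\max\{t,0\}$ and sorting in nondecreasing order, we get
\[
(0^p,\ z_1,\dots,z_{p+q})=\bigl(0^{2p},\ v(\cN_1(G)),\dots,v(\cN_q(G))\bigr),
\]
which gives (iv) and (v).

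\item[$2\Rightarrow1$]
Let $J=\langle r_1,\dots,r_p\rangle$, where $p\geq1$ and the $r_i\in\FR$ are nonzero, and put $d=r_1\cdots r_p$. Choose $A=\mathrm{diag}(d/r_1,\dots,d/r_p)$, $B=C=I_p$ and $D=0$. Then $P$ is minimal and $\det(P)=\pm1$, so $\cI_k(P)=\FR$ for $k\leq2p$ and $\cS_{p+1}(P)=\FR$. Moreover $G=A^{-1}$, so $\cS_1(G)=d^{-1}J$. Equality (v) with $k=1$ now reads $\FR=J\cdot d^{-1}\cD_1(G)$. Hence $J$ is invertible.\qedhere
\end{itemize}
\end{proof}

\subsection{Minimal realizations over arbitrary integral domains}

The next result is not needed for Theorem \ref{thm:rosenbrock}. It is proved in \cite[Theorem 4.9]{Noferini} for Hermite domains, that is, under the assumption that right invertible matrices admit unimodular completions. Since Theorem \ref{thm:equivalence} uses no completion, that assumption can be dropped.

\begin{theorem}\label{thm:uniqueness}
Let $\FR$ be any integral domain, and let $P_1,P_2$ be minimal system matrices with leading blocks $-A_1,-A_2$ of sizes $p_1\geq p_2$ and with the same Schur complement $G\in\K^{m\times n}$.
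\begin{enumerate}
\item The list of Smith ideals of $P_1$ consists of $p_1-p_2$ copies of $\FR$ followed by the list of $P_2$. The same holds for $A_1$ and $A_2$.
\item For $i=1,2$, we have $\cS_k(A_i)=\FR$ when $1\leq k\leq p_i-q$, and $\cS_k(P_i)=\FR$ when $1\leq k\leq p_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $P$ in \eqref{eq:system} be minimal and $t\geq0$. Jacobi's identity for the minors of an inverse \cite[Section 0.8.4]{HJ} gives $\det(A)\,\cI_j(A^{-1})=\cI_{p-j}(A)$ for $0\leq j\leq p$. Taking $t\times t$ minors in Theorem \ref{thm:equivalence}, we obtain
\[
\det(A)\,\cI_t(I_{2p}\oplus G)=\sum_{j=0}^{\min\{p,t\}}\cI_{p-j}(A)\,\cI_{t-j}(P).
\]
The summands increase with $j$, so the sum equals its last term:
\begin{equation}\label{eq:minors}
\det(A)\,\cI_t(I_{2p}\oplus G)=
\begin{cases}
\cI_{p-t}(A)&\text{if }t\leq p,\\
\cI_{t-p}(P)&\text{if }t\geq p.
\end{cases}
\end{equation}
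The case $t=p$ shows that $\langle\det(A)\rangle=\cI_p(I_{2p}\oplus G)^{-1}$. Thus $G$ and $p$ determine all the determinantal ideals of $A$ and $P$, which proves item 1 when $p_1=p_2$.

In general, let $s=p_1-p_2$ and replace $P_2$ by $(-I_s)\oplus P_2$, and hence $A_2$ by $I_s\oplus A_2$. We have $\cI_k(\pm I_s\oplus M)=\cI_{k-s}(M)$ for every matrix $M$ over $\FR$. So the replacement preserves minimality and puts $s$ copies of $\FR$ in front of both lists of Smith ideals. It also preserves $G$, and item 1 follows.

Finally, each $p\times p$ minor of $\begin{bmatrix}-A&B\end{bmatrix}$ is a minor of $P$ and involves at least $p-n$ columns of $A$. By minimality and Laplace expansion, $\cI_p(P)=\cI_{p-n}(A)=\FR$. Symmetrically $\cI_{p-m}(A)=\FR$, and item 2 follows.
\end{proof}

\begin{remark}
For $t\leq p$, the ideal $\cI_t(I_{2p}\oplus G)$ is generated by $1$ and the minors of $G$ of size at most $t$. Over a principal ideal domain, the first case of \eqref{eq:minors} therefore amounts to Coppel's result \cite{Coppel} that $G$ and $A^{-1}$ have the same determinantal denominators.
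\end{remark}

\end{document}
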